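# Ordinal Lindahl Equilibria, Pivot Lotteries, and PPAD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known guarantees for undominated committees, among them the theorem that five candidates suffice to win a voter majority, come from a lottery supplied by a Lindahl equilibrium with ordinal preferences. We determine the complexity of finding it. Computing an $\varepsilon$-approximate equilibrium is PPAD-complete for every constant $\varepsilon<1/3$, even when only the top three entries of each ballot matter. The committee theorems use just one inequality that the equilibrium satisfies. We show that finding any lottery that satisfies this inequality up to an inverse-polynomial error is also PPAD-complete, already at a fixed quantile that yields the five-candidate theorem. A constant additive error is attainable in polynomial time. Under a PCP hypothesis for PPAD, an arbitrarily small constant multiplicative error is not, and neither are $(t,\alpha)$-undominated committees of asymptotically optimal size.

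## 1 Introduction

How does one find a committee that no outsider can beat? Say that a voter sides with an outsider if she ranks him above every member of the committee. Song, Nguyen, and Lin (2026) proved that every election has a committee of five against which no outsider collects half of the votes.

Their committee is drawn from a lottery over the candidates. Let each voter go down her ranking, adding up probabilities until she reaches $25\%$, and call the candidate at which she stops her *pivot*. If her first choice has probability $20\%$ and her second has $10\%$, the pivot is the second. There is always a lottery under which no candidate is ranked strictly above the pivot by more than $25\%$ of the voters.

Five independent draws all fall below a given voter's pivot with probability at most $(3/4)^5$. For some outcome of the draws, therefore, every outsider collects at most $1/4+(3/4)^5=499/1024$ of the votes. Other quantiles, applied recursively, give committees of size $k$ that hold every outsider to about $4.911/k$.

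The lottery comes from a fixed-point theorem. It is the allocation in a Lindahl equilibrium in which each voter pays for her top quantile and for nothing else. Earlier arguments used the minimax theorem and convexity. These lead to tractable optimization problems, but give six candidates instead of five. Can the better lottery also be found efficiently?

We show that it cannot, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$. The equilibrium is hard to find even if the payments for a candidate may miss its cost by $33\%$ in either direction. It does not help to drop the payments and ask only for the inequality in the example above, since a change in the election forces every lottery that satisfies this inequality accurately enough to be close to an equilibrium.

The reason for the hardness is that a voter whose first choice is well supplied stops paying for her second. Raising one candidate thus lowers another, and such inverters can be wired into a circuit. Section 3 prepares the circuits. Section 4 turns them into elections and proves the result on equilibria. Section 5 passes from equilibria to pivot lotteries, and Section 6 treats committees.

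### 1.1 Literature

*Condorcet winning sets* were introduced by Elkind, Lang, and Saffidine (2015). A constant bound on their size follows from Jiang, Munagala, and Wang (2020). Charikar, Lassota, Ramakrishnan, Vetta, and Wang (2025) obtained six, and Song, Nguyen, and Lin (2026) obtained five. We use the equilibrium in the quantile form of Charikar, Ramakrishnan, and Wang (2026) and Karabekyan and Karpov (2026, Lemma 2.1). Song and Nguyen (2026) develop ordinal Lindahl equilibria further, and their polynomial-time algorithm solves a linear program in place of the equilibrium. We know of no earlier hardness result for the equilibrium or for its lottery. For the computation of Lindahl equilibria with cardinal utilities, see Kroer and Peters (2025).

The class *PPAD* is due to Papadimitriou (1994). We reduce from the Pure-Circuit problem of Deligkas, Fearnley, Hollender, and Melissourgos (2024). The idea that agents who fill a unit of demand from the top of a ranking can simulate gates goes back to the preference games of Kintali, Poplawski, Rajaraman, Sundaram, and Teng (2013). The additional difficulty here is that a voter who reads a candidate also helps to pay for it, which limits how many voters may read it.

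## 2 Pivot Lotteries: Model and Result

### 2.1 Pivots and Objections

An *election* consists of a finite set $C$ of candidates and finitely many voters. Voter $v$ has a strict ranking $\succ_v$ of $C$ and a rational weight $w_v>0$, with $\sum_v w_v=1$. Fix a *level* $\beta\in(0,1)$. For a lottery $p\in\Delta(C)$, put
$$P_v(a):=\sum_{b\succ_v a}p_b .$$
Thus voter $v$ lays out the candidates on $[0,1]$, best first, and $a$ occupies the interval from $P_v(a)$ to $P_v(a)+p_a$.

The *pivot* of $v$ is her best candidate $a$ with $P_v(a)+p_a\ge\beta$. She *objects with* $a$ if she ranks $a$ strictly above her pivot, that is, if $P_v(a)+p_a<\beta$. Let $O(a)$ be the total weight of the voters who object with $a$. We call $p$ a *pivot lottery* if $O(a)\le\beta$ for all $a$.

### 2.2 Equilibrium

Objections depend discontinuously on $p$. Their smooth counterpart is the fraction of the interval of $a$ that lies before $\beta$. Writing $[x]_+:=\max\{x,0\}$, put
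$$
h_v(a):=\begin{cases}\min\{1,\,[\beta-P_v(a)]_+/p_a\}&\text{if }p_a>0,\\ \mathbf 1_{P_v(a)<\beta}&\text{if }p_a=0,\end{cases}
\qquad H(a):=\sum_v w_v h_v(a).
$$
Then $O(a)\le H(a)$, and
$$\sum_a p_aH(a)=\beta. \tag{1}$$

The lottery $p$ is an *$(\varepsilon,\xi)$-equilibrium* if

- **(E1)** $H(a)\le(1+\varepsilon)\beta$ for every $a$; and
- **(E2)** $H(a)\ge(1-\varepsilon)\beta$ for every $a$ with $p_a>\xi\beta$.

**Remarks.** *(a)* Regard $w_vh_v(a)$ as the personal price that $v$ pays per unit of $a$, and $\beta$ as the unit cost. Each voter spends exactly $w_v\beta$. When $\varepsilon=\xi=0$, no candidate makes a profit and every candidate that is supplied breaks even. This is the *ordinal Lindahl equilibrium*, and it is a pivot lottery.

*(b)* If $H(a)\le\beta+\eta$ for all $a$, then by (1)
$$\sum_a p_a\,\bigl(\beta+\eta-H(a)\bigr)=\eta, \tag{2}$$
and all terms are nonnegative. In particular, for $\varepsilon,\xi\in(0,1)$ and $\eta\le\varepsilon\xi\beta^2$, such a lottery is an $(\varepsilon,\xi)$-equilibrium.

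*(c)* Such lotteries exist for every $\eta>0$, and finding one is in PPAD; see Lemma 7 in the Appendix. Since $O(a)$ is lower semicontinuous in $p$, letting $\eta\to0$ gives an exact pivot lottery.

### 2.3 Result

**Theorem 1.**

1. *For every rational $\varepsilon\in(0,1/3)$ there is $\xi>0$ such that finding an $(\varepsilon,\xi)$-equilibrium, given an election and a level $\beta$, is PPAD-complete. In particular, finding an $(\varepsilon,0)$-equilibrium is PPAD-hard.*
2. *Fix a rational $\beta\in(0,1/4]$. Given an election and an integer $M$ in unary, finding a lottery with $O(a)\le\beta+1/M$ for all $a$ is PPAD-complete.*
3. *Under Hypothesis (PCP) of Section 3 there is $\varepsilon_0>0$ such that, given an election and a level $\beta$, finding a lottery with $O(a)\le(1+\varepsilon_0)\beta$ for all $a$ is PPAD-hard.*

Parts 1 and 2 are unconditional. Membership in PPAD follows from Remarks (b) and (c), so it remains to prove hardness. We first reduce Pure-Circuit to a problem about networks of inverters (Proposition 2). Next we realize such a network as an election (Proposition 3), which gives part 1. Finally we show that a bound on $O$ can be converted into a bound on $H$ (Lemma 4), and give a second realization at a fixed level (Proposition 5).

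## 3 Inverter Networks

An instance of *Pure-Circuit* is a set of variables and a set of gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. A solution assigns to each variable a value in $\{0,1,\bot\}$, where $0$ and $1$ are called *pure*, so that all gates are satisfied.

- A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
- A PURIFY gate has one input and two outputs. At least one output is pure. If the input is pure, both outputs equal it.

Finding a solution is PPAD-complete (Deligkas et al. 2024).

The *fan-out* of a variable is the number of gates of which it is an input. We may assume that all fan-outs are at most $1$. Indeed, attach to each variable of larger fan-out a binary tree of PURIFY gates, and let each use of the variable read a different leaf. A pure value is copied to all leaves, and no gate condition has $\bot$ as its premise. So a solution of the new instance restricts to a solution of the old one.

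For part 3 of Theorem 1 we assume the Pure-Circuit analogue of a conjecture of Babichenko, Papadimitriou, and Rubinstein (2016).

**Hypothesis (PCP).** There are $\delta>0$ and $f$ such that, on instances with fan-out at most $f$, it is PPAD-hard to satisfy all but a $\delta$ fraction of the gates.

An *inverter network* is a finite directed graph without loops in which every link $i\to j$ has a *strength* $c_{ij}\ge1$. Given values $y_i\in[0,1]$ at the nodes, the *input* to node $j$ is
$$D_j:=\sum_{i\to j}c_{ij}\,y_i .$$
Node $j$ is *$\xi$-correct* if

- **(N1)** $D_j>1$ implies $y_j=0$; and
- **(N2)** $D_j\le\xi^2$ implies $y_j\ge1-\xi$.

We will represent node $i$ by $n_i$ candidates. Positive integers $(n_i)$ are *$\lambda$-feasible sizes* if
$$\sum_{j:\,i\to j}c_{ij}\,n_j\le\lambda\,n_i\quad\text{for every }i. \tag{3}$$
The range $\varepsilon<1/3$ in Theorem 1 comes from the fact that $\lambda$ can be taken arbitrarily close to $1$.

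**Proposition 2.** *Fix rationals $\lambda>1$ and $\xi\in(0,1/4]$ with $c:=1/(1-2\xi)<\lambda$, and an integer $f\ge1$. From a Pure-Circuit instance with fan-out at most $f$ one can construct in polynomial time an inverter network with $\lambda$-feasible sizes, and a rule for decoding values $y$ into an assignment, such that:*

- *the nodes are partitioned among the gates, and a gate is satisfied whenever all its nodes are $\xi$-correct;*
- *the strengths, the sizes, and the number of nodes per gate are bounded in terms of $\lambda,\xi,f$.*

**Proof.** *(i) Construction.* Put $\bar c:=c/\xi^2$ and $n:=\lceil c/(\lambda-c)\rceil$. For each variable $x$ create a path
$$x^0\to x^1\to\cdots\to x^L$$
with links of strength $c$, and give $x^\ell$ the size $n+\ell$. These nodes belong to the gate that outputs $x$. Here $L$ is the least integer at least $2f\bar c\,n$ that is even if this gate is NOR, and odd if it is PURIFY. Write $x^*$ for the last node of the path.

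For a NOR gate with inputs $x_1,x_2$ and output $x$, add the links $x_1^*\to x^0$ and $x_2^*\to x^0$, both of strength $c$. For a PURIFY gate with input $x$ and outputs $x_1,x_2$, add $x^*\to x_1^0$ with strength $c$ and $x^*\to x_2^0$ with strength $\bar c$.

*(ii) Sizes.* Inside a path, $c(n+\ell+1)\le\lambda(n+\ell)$ by the choice of $n$. A last node has at most $2f$ outgoing links. Each has strength at most $\bar c$ and ends at a node of size $n$, and $2f\bar c\,n\le L$. So (3) holds.

*(iii) Gates.* Say that node $i$ *shows* $0$ if $y_i=0$, shows $1$ if $y_i\ge1-\xi$, and shows $\bot$ otherwise. Assign to $x$ the value shown by $x^*$.

Suppose that all nodes of a gate are correct. Since $c(1-\xi)>1$, a node with a single incoming link shows the negation of any pure value at the tail of that link. Hence a pure value at the start of a path reaches its end unchanged if $L$ is even, and negated if $L$ is odd.

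At a NOR gate, if both inputs are $0$ then $x^0$ has input $0$ and shows $1$. If some input is $1$ then $x^0$ has input above $1$ and shows $0$. The path has even length, so the gate is satisfied.

At a PURIFY gate, if $y_{x^*}\le\xi^2/c$ then $x_1^0$ shows $1$, by (N2). Otherwise $\bar c\,y_{x^*}>1$, and $x_2^0$ shows $0$, by (N1). So one output is pure. If $x$ is pure, then both $x_1^0$ and $x_2^0$ show its negation, which the paths of odd length undo. $\square$

## 4 Equilibria

In both of our constructions there is a special candidate $s$, the *sink*. A voter is described by a *list*: she ranks the list first, then $s$, and then the remaining candidates in any order.

It is convenient to use unnormalized weights $\nu_v$, proportional to $w_v$, and to put
$$z_a:=p_a/\beta,\qquad J(a):=\sum_v\nu_v h_v(a).$$
In these units every voter pays for the first unit of $z$ on her ballot. If $z_s\ge1$, then $h_v(a)=0$ for every $a$ that $v$ ranks below $s$. Voters of weight zero are omitted.

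Fix a rational $\varepsilon\in(0,1/3)$ and put
$$\gamma:=\frac{1+\varepsilon}{1-\varepsilon},\qquad \mu:=\frac{\gamma+2}{4},\qquad \theta:=\gamma-\mu,\qquad \lambda:=\frac{\mu}{\theta}.$$
Since $1<\gamma<2$, we have $0<\theta<\mu<1$, and so $\lambda>1$. Choose a rational $\xi>0$ with $\xi\le\min\{1/4,1-\mu\}$ and $1/(1-2\xi)<\lambda$.

Given a network with $\lambda$-feasible sizes, take a set $B_i$ of $n_i$ candidates for each node $i$, together with the sink. The voters are as follows.

- For each link $i\to j$, each $b\in B_i$, and each $a\in B_j$, there is a voter with list $(b,a)$ and weight $\theta c_{ij}/n_i$.
- By (3), the voters so far whose list begins with a given $b$ weigh at most $\theta\lambda=\mu$ in total. Add a voter with list $(b)$ who brings this total to exactly $\mu$.
- One voter has the empty list and weight $2$.

Let $W$ be the total weight and put $\beta:=1/((1-\varepsilon)W)$. Then $H=(1-\varepsilon)\beta J$. So (E1) reads $J(a)\le\gamma$, and (E2) says that $J(a)\ge1$ whenever $z_a>\xi$.

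**Proposition 3.** *Let $p$ satisfy (E1), and put*
$$y_i:=\frac1{n_i}\sum_{b\in B_i}[1-z_b]_+ .$$
*If (E2) holds at every candidate of $B_j$, then node $j$ is $\xi$-correct.*

**Proof.** *(i) The sink.* If $z_s<1$, the voter with the empty list gives $J(s)\ge2>\gamma$. Hence $z_s\ge1$, and a candidate other than $s$ is paid for only by voters who list it.

*(ii) Condition (N1).* Let $a\in B_j$ have $z_a\le1$. The voters who list $a$ first have $h_v(a)=1$. A voter with list $(b,a)$ has $h_v(a)\ge[1-z_b]_+$. Therefore $J(a)\ge\mu+\theta D_j$, which exceeds $\gamma$ when $D_j>1$. In that case, then, every $a\in B_j$ has $z_a>1$, and so $y_j=0$.

*(iii) Condition (N2).* Let $D_j\le\xi^2$, and suppose that some $a\in B_j$ has $z_a>\xi$. A voter with list $(b,a)$ has $z_ah_v(a)\le[1-z_b]_+$. By (E2),
$$z_a\le z_aJ(a)\le\mu z_a+\theta D_j .$$
This gives $z_a\le\xi^2/(1-\mu)\le\xi$, a contradiction. Hence $z_a\le\xi$ throughout $B_j$, and $y_j\ge1-\xi$. $\square$

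**Proof of Theorem 1, part 1.** Apply Proposition 2 with $f=1$ and the above $\lambda$ and $\xi$, and form the election. By Proposition 3, an $(\varepsilon,\xi)$-equilibrium makes every node correct, and thus decodes to a solution of the Pure-Circuit instance. $\square$

**Remark.** Only the top three entries of each ballot were used. The weights $\nu_v$ have a bounded common denominator, so the same holds for elections with linearly many voters of equal weight.

## 5 Pivot Lotteries

### 5.1 From Objections to Payments

A bound on $O$ can be much weaker than a bound on $H$, because a voter pays for her pivot but does not object with it. We close this gap by replacing each candidate with a Condorcet cycle. Cyclic blow-ups are used for a similar purpose in the lower bound of Charikar et al. (2025), which they credit to Zbarsky.

Given an election and an integer $K\ge2$, replace each candidate $a$ by the clones $(a,j)$, $j\in\mathbb Z_K$. Replace each voter $v$ by voters $(v,\sigma)$, $\sigma\in\mathbb Z_K$, of weight $w_v/K$. Voter $(v,\sigma)$ ranks the groups of clones as $v$ ranks the candidates. Within each group she uses the order $\sigma,\sigma+1,\dots,\sigma-1$.

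**Lemma 4.** *Let $p'$ be a lottery in the new election, with objections $O'$, and put $p_a:=\sum_jp'_{(a,j)}$. Then, for every $a$,*
$$H(a)\le\max_jO'(a,j)+\frac1K .$$

**Proof.** If $p_a=0$, then $O'(a,j)=H(a)$ for every $j$. Otherwise draw $j$ with probability $p'_{(a,j)}/p_a$, and fix a voter $(v,\sigma)$.

The clones whose intervals begin before $\beta$ cover the part of the interval of $a$ that lies before $\beta$. So with probability at least $h_v(a)$, the interval of $(a,j)$ begins before $\beta$. If in addition $j\ne\sigma$, then the interval of $(a,j-1)$ ends at that same point, and the voter objects with $(a,j-1)$.

On average over $\sigma$, the event $j=\sigma$ has probability $1/K$. Summing over the voters gives $\mathbb E\,[O'(a,j-1)]\ge H(a)-1/K$. $\square$

### 5.2 A Fixed Level

In Section 4 the level $\beta$ tends to zero as the circuit grows. When $\beta$ is fixed, only a bounded number of candidates can have $z_a$ close to $1$, so the computation must take place on a smaller scale. We add a *reference* candidate $r$ who uses up all but a small remainder $u$ of a voter's unit. The exact value of $u$ is immaterial, provided that it is positive and not too small. One more candidate $t$ ensures this.

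Fix $\beta\le1/4$. Take an inverter network with $N$ nodes, and put
$$\Gamma:=N+2\sum_{i\to j}c_{ij},\qquad \omega:=\frac1{200N\Gamma},\qquad \eta:=\frac{\omega}{32\Gamma}.$$
The candidates are the nodes together with $r$, $t$, and $s$. The voters are:

| List | Weight $\nu_v$ |
|---|---|
| $(i,r,j)$, for each link $i\to j$ | $2c_{ij}\omega$ |
| $(i)$, for each node $i$ | $\bigl(\Gamma-2\sum_{j:\,i\to j}c_{ij}\bigr)\omega$ |
| all the nodes in any order, followed by $t$ | $1-(\Gamma+1)\omega$ |
| $(t,r)$ | $1/2$ |
| $(r)$ | $3/4$ |
| empty | the amount that brings the total to $1/\beta$ |

The first two rows weigh $N\Gamma\omega=1/200$ in total. The third weighs at least $99/100$, and the last weighs more than $3/2$. Since the total weight is $1/\beta$, we have $H=\beta J$.

**Proposition 5.** *From any lottery with $H(a)\le\beta+\eta\beta^2$ for all $a$, one can compute in polynomial time values $y$ at which every node is $\tfrac14$-correct.*

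**Proof.** By (2), and since $z_a\le1/\beta$, every candidate satisfies
$$J(a)\le1+\eta\qquad\text{and}\qquad z_a\,|J(a)-1|\le\eta. \tag{4}$$
If $z_s<1$, the last voter gives $J(s)>3/2$. Thus $z_s\ge1$, and again candidates other than $s$ are paid for only by voters who list them.

Put $Z:=\sum_iz_i$, the sum being over the nodes, and $u:=1-z_r$. For a node $j$, the voters who list $j$, other than those of the links into $j$, have total weight
$$\Gamma\omega+1-(\Gamma+1)\omega=1-\omega. \tag{5}$$

*(i) $Z<1$.* Suppose that $Z\ge1$. Then the voter in the third row pays nothing for $t$. So $J(t)\le1/2$, and $z_t\le2\eta$ by (4).

If $z_r\le1$, then $J(r)\ge\frac34+\frac12(1-2\eta)>1+\eta$. Hence $z_r>1$, and the voter of a link $i\to j$ pays nothing for $j$. By (5), $J(j)\le1-\omega$ for every node $j$, so that $z_j\le\eta/\omega$. Therefore $Z\le N\eta/\omega\le1/32$, a contradiction.

*(ii) The equation at a node.* Since $Z<1$, all the voters counted in (5) have $h_v(j)=1$. The voter of a link $i\to j$ has
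$$d_i:=[u-z_i]_+$$
of her unit left when she reaches $j$. If $z_j<d_i$, then she too has $h_v(j)=1$, and $J(j)\ge1-\omega+2\omega>1+\eta$. Therefore $z_j\ge d_i$ for every link $i\to j$, and
$$z_jJ(j)=(1-\omega)z_j+2\omega\sum_{i\to j}c_{ij}d_i .$$
Together with (4) this yields
$$\Bigl|z_j-2\sum_{i\to j}c_{ij}d_i\Bigr|\le\frac\eta\omega=\frac1{32\Gamma}. \tag{6}$$

*(iii) $u\ge1/(4\Gamma)$.* Suppose not. Then $d_i\le1/(4\Gamma)$ for all $i$, and summing (6) over the nodes gives $Z\le\frac14+\frac1{32}<\frac13$.

If $z_t\le1$, then $J(t)\ge\frac12+\frac{99}{100}\cdot\frac23>1+\eta$. Hence $z_t>1$, and the voter $(t,r)$ pays nothing for $r$. So $J(r)\le\frac34+\frac1{200}<\frac45$, and $z_r\le5\eta$ by (4). But then $u>1/2$, a contradiction.

*(iv) Decoding.* Put $y_i:=d_i/u=[1-z_i/u]_+\in[0,1]$. Dividing (6) by $u$ gives
$$|z_j/u-2D_j|\le1/8 .$$
If $D_j>1$, then $z_j>u$, and so $y_j=0$. If $D_j\le1/16$, then $z_j/u\le1/4$, and so $y_j\ge3/4$. These are (N1) and (N2) for $\xi=1/4$. $\square$

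**Proof of Theorem 1, part 2.** Apply Proposition 2 with $\lambda=3$, $\xi=1/4$, and $f=1$. Form the election above, and clone it with $K=M=\lceil2/(\eta\beta^2)\rceil$, which is polynomial in the size of the circuit. By Lemma 4, a lottery with $O'\le\beta+1/M$ yields one with $H\le\beta+\eta\beta^2$. Propositions 5 and 2 then give a solution of the Pure-Circuit instance. $\square$

### 5.3 Constant Relative Error

**Proof of Theorem 1, part 3.** Take an instance as in Hypothesis (PCP), with $G$ gates. Use the construction of Section 4 with $\varepsilon=1/5$ and the fan-out bound $f$ of the hypothesis. By Proposition 2 the number of candidates is $O(G)$, and hence $1/\beta\le\kappa G$ for a constant $\kappa$. Put
$$\varepsilon_0:=\tfrac12\min\{\varepsilon,\ \delta\varepsilon\xi/\kappa\},$$
and clone the election with $K=\lceil1/(\varepsilon_0\beta)\rceil$.

By Lemma 4, a lottery with $O'\le(1+\varepsilon_0)\beta$ yields one with $H\le(1+2\varepsilon_0)\beta$, and this lottery satisfies (E1). Apply (2) with $\eta=2\varepsilon_0\beta$. A candidate at which (E2) fails contributes more than $\varepsilon\xi\beta^2$ to the sum. The number of such candidates is therefore at most
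$$\frac{2\varepsilon_0}{\varepsilon\xi\beta}\le\delta G .$$
By Propositions 3 and 2, each of them spoils at most one gate. $\square$

## 6 Committees

A set $S\subseteq C$ is *$(t,\alpha)$-undominated* if, for every $a\notin S$, the voters who rank fewer than $t$ members of $S$ above $a$ have total weight at most $\alpha$. Song, Nguyen, and Lin (2026) show that such sets of size $(1+o(1))\,t/\alpha$ exist as $t\to\infty$, and that this is asymptotically optimal. Our result implies that, under Hypothesis (PCP), no efficient method attains this size.

**Corollary 6.** *Assume Hypothesis (PCP), and let $\varepsilon_0$ be as in Theorem 1. Fix $t\ge1$. If a polynomial-time algorithm finds, for every election and every $\alpha\in(0,1)$, a $(t,\alpha)$-undominated set of size at most $(1+\varepsilon_0)\,t/\alpha$, then $\mathrm{PPAD}\subseteq\mathrm{FP}$.*

**Proof.** Take an instance from the proof of part 3, and put $\alpha:=(1+\varepsilon_0)\beta<1$. Replace each candidate by $\lfloor t/\beta\rfloor+1$ copies, which every voter ranks consecutively. The algorithm returns a set $S$ with $|S|\le t/\beta$, so every candidate has a copy outside $S$.

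Let $n_a$ be the number of copies of $a$ in $S$. Since $\sum_a\beta n_a/t\le1$, we can choose a lottery with $p_a\ge\beta n_a/t$ for all $a$. If $v$ objects with $a$, then $\sum_{b\succeq_va}n_b<t$. She then ranks fewer than $t$ members of $S$ above any copy of $a$ outside $S$. Hence $O(a)\le\alpha$ for all $a$, which solves the problem of part 3. $\square$

**Remarks.** *(a) Constant additive error.* For fixed $\rho\in(0,1)$, a lottery with $O\le\beta+\rho$ can be found in polynomial time by the sampling method of Lipton, Markakis, and Mehta (2003).

We may assume $\beta+\rho<1$. Take a pivot lottery at level $\beta+\rho/2$ and draw $n=\lceil2\rho^{-2}\ln(2/\rho)\rceil$ candidates from it. By Hoeffding's inequality, a given voter has fewer than $\beta n$ draws weakly above her pivot with probability at most $\rho/2$. Fix a sample for which such voters weigh at most $\rho/2$. Under its empirical distribution at level $\beta$, every other voter objects only with candidates with which she objected before. So $O\le\beta+\rho$, and it suffices to enumerate the $|C|^n$ samples.

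The problem thus has a polynomial-time approximation scheme. By part 2 of Theorem 1, it has no fully polynomial one unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.

*(b) A factor of two.* The convexity argument of Charikar et al. (2025) gives $O\le2\beta$ in polynomial time. Minimizing
$$\max_a\sum_vw_v\,[2\beta-P_v(a)-p_a]_+$$
over $p$ is a linear program. Its value is at most $2\beta^2$, by Lemma 7 with $g(x)=[2\beta-x]_+$. A voter who objects with $a$ contributes more than $w_v\beta$ to the sum, which gives the bound. Under Hypothesis (PCP), the best factor attainable in polynomial time therefore lies between $1+\varepsilon_0$ and $2$, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.

*(c) What remains open.* For $t=1$ our lower bounds concern the lottery and not the committee. A winning set of five can be found by enumeration, and a $(4.911/k)$-undominated committee might be found by some other efficient method. We also do not know whether part 1 of Theorem 1 extends to $\varepsilon\ge1/3$.

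## Appendix

We give the fixed-point argument in a form that also yields membership in PPAD. The existence statement is known; compare Karabekyan and Karpov (2026, Lemma 2.1).

Let $g:[0,1]\to[0,2]$ be nonincreasing. For a lottery $p$ of full support, put
$$H^g(a):=\sum_v\frac{w_v}{p_a}\int_{P_v(a)}^{P_v(a)+p_a}g(x)\,dx .$$
Then $H^g(a)\ge\sum_vw_v\,g(P_v(a)+p_a)$. When $g=\mathbf 1_{[0,\beta)}$ we have $H^g=H$.

**Lemma 7.** *For every $\eta\in(0,1)$ there is a lottery of full support with $H^g(a)\le\int_0^1g+\eta$ for all $a$. For $g=\mathbf 1_{[0,\beta)}$, finding such a lottery is in PPAD.*

**Proof.** Let $m:=|C|$ and $\tau:=\eta/4$. Let $X$ be the simplex of lotteries with $p_a\ge\tau/m$ for all $a$. Define $\Phi(p)$ as the Euclidean projection of the vector $p+H^g$ onto $X$. This map is continuous, so it has a fixed point.

Suppose that $\|\Phi(p)-p\|\le\rho$. The projection inequality gives, for every $q\in X$,
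$$\langle H^g,q-p\rangle\le\langle\Phi(p)-p,\,q-\Phi(p)\rangle+\langle H^g,\Phi(p)-p\rangle\le(2+2\sqrt m)\,\rho .$$
We have $\langle H^g,p\rangle=\int_0^1g$ and $0\le H^g\le2$. Take for $q$ the vertex of $X$ that corresponds to $a$, so that $q_a\ge1-\tau$. Then
$$H^g(a)\le\int_0^1g+2\tau+(2+2\sqrt m)\,\rho .$$
It therefore suffices to take $\rho=\eta/(8m)$.

For $g=\mathbf 1_{[0,\beta)}$, the map $\Phi$ can be evaluated in polynomial time, and its Lipschitz constant on $X$ is polynomial in $m$ and $1/\eta$. Finding a point that such a map moves by at most $\rho$ is in PPAD (Papadimitriou 1994; Etessami and Yannakakis 2010). $\square$
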